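\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[The sandpile group of the hypercube]{The sandpile group of the hypercube:\\ its $2$-part and binary digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Sylow $p$-subgroups of the sandpile group of the hypercube $Q_n$ were found by Bai in 2003 for odd~$p$, and the case $p=2$ was left open. We determine the Sylow $2$-subgroup for every~$n$. The orders of its cyclic factors are given by a short recursion on binary digits, modelled on the recursion for tensor products of Jordan blocks in characteristic~$2$. The same formula gives the $2$-adic Smith form of every integer shift of the adjacency matrix. As an application we prove a conjecture of Gao, Marx-Kuo, McDonald and Yuen relating $Q_{2^k}$ to $Q_{2^k-1}$.
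\end{abstract}

\maketitle
\centerline{AMS Subject Classification (2020): 05C50, 15A21, 15A69, 20G05}

\section{Introduction}

We write $\Z_2$ for the ring of $2$-adic integers and $v$ for the $2$-adic valuation, with the conventions $v(0)=\infty$ and $\Z_2/2^\infty=\Z_2$. The sum of the binary digits of $i\geq0$ is denoted by $\sigma(i)$, so that $v(i!)=i-\sigma(i)$. Intervals $[i,j]$ consist of integers. The \emph{hypercube} $Q_n$ is the graph on $\{0,1\}^n$ in which two vertices are adjacent when they differ in one coordinate. If $A_n$ is its adjacency matrix, then the Laplacian $n-A_n$ has cokernel $\Z\oplus K(Q_n)$. The finite group $K(Q_n)$ is the \emph{sandpile group}, or critical group, of $Q_n$. Its order is the number of spanning trees, namely $2^{2^n-n-1}\prod_{k=1}^nk^{\binom nk}$.

Bai~\cite{Bai} showed that for odd $p$ the Sylow $p$-subgroup of $K(Q_n)$ is that of $\bigoplus_{k=1}^n(\Z/k)^{\binom nk}$; see also~\cite{DJ}. For $p=2$ the characters of $\{0,1\}^n$ no longer diagonalise the Laplacian over the local ring, and only partial results have been available. Bai proved that $\Syl_2K(Q_n)$ has $2^{n-1}-1$ cyclic factors, as Reiner had conjectured, and he counted those of order~$2$. Chandler, Sin and Xiang~\cite{CSX} found the Smith form of $A_n$, leaving that of the Laplacian open. The strongest result known to us is due to Gao, Marx-Kuo, McDonald and Yuen~\cite{GMMY}, who determined the largest $n-1$ cyclic factors of $\Syl_2K(Q_n)$. We determine all $2^{n-1}-1$ of them.

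Our method comes from the theory of tensor products of Jordan blocks. Glasby, Praeger and Xia~\cite{GPX} control the $p$-parts of the block sizes by induction on the leading base-$p$ digit. They use Renaud's reduction~\cite{Renaud}, in which a part $\nu$ of a smaller product gives rise to reflected parts $mp^r\pm\nu$, together with Green's duality~\cite{Green}. They also use the Toeplitz matrices of binomial coefficients of Iima and Iwamatsu~\cite{II}. These results concern modules over a field and do not apply to $K(Q_n)$, but the same plan can be carried out over~$\Z_2$. We reduce the Laplacian to weighted binomial matrices, remove the leading digit of their size, and obtain the elementary divisors in reflected pairs. Matrix inversion takes the place of Green's duality.

\begin{notation}\label{notn}
For $a=2^{b_0}+2^{b_1}+\dots+2^{b_l}$ with $b_0>b_1>\dots>b_l\geq0$, put
\[
\Sigma(a)=\{2^{b_0}\pm2^{b_1}\pm\dots\pm2^{b_l}\}.
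\]
Let $c\in\frac{a-1}2+\Z$. For a positive integer $x\equiv a\pmod 2$, let $I(x,c)$ be the set of $x$ consecutive integers with midpoint~$c$, and put $\nu(x,c)=\sum_{k\in I(x,c)}v(k)$.

Write $a=q+s$ with $q=2^r$ and $0\leq s<q$. We define integers $\beta_a(x,c)$ for $x\in\Sigma(a)$. If $s=0$, then $\beta_q(q,c)=r+1$. If $s>0$, then for $t\in\Sigma(s)$
\begin{equation}\label{rec}
\begin{aligned}
\beta_a(q+t,c)&=\max\bigl\{\beta_s(t,c-\tfrac q2)+1,\ r+1-\nu(t,c-\tfrac q2)\bigr\},\\
\beta_a(q-t,c)&=2r+2-\beta_a(q+t,c).
\end{aligned}
\end{equation}
Put $w_a(x,c)=\nu(x,c)+\beta_a(x,c)$ and
\[
G(a,c)=\bigoplus_{x\in\Sigma(a)}\Bigl(\Z_2/2^{w_a(x,c)}\ \oplus\ \bigoplus_{i=1}^{q-1}\Z_2/i\Bigr).
\]
Finally, define $d(n,a)$ for $1\leq a\leq n+1$ with $a\equiv n+1\pmod2$ by
\begin{equation}\label{mult}
\sum_{a\,:\;n+1-2j\in\Sigma(a)}d(n,a)=\binom nj-\binom n{j-1}\qquad\text{for }0\leq j\leq n/2.
\end{equation}
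\end{notation}

The system~\eqref{mult} is unitriangular because $a$ is the largest element of $\Sigma(a)$. Its solutions are nonnegative. Indeed, the nonzero ones are the dimensions of the $2$-modular simple modules of the symmetric group $S_n$ that are labelled by partitions with at most two parts; see~\cite{Erdmann}.

\begin{theorem}\label{main}
Let $n\geq1$ and $c\in\frac n2+\Z$. The cokernel of $2c-A_n$ over $\Z_2$ is isomorphic to $\bigoplus_aG(a,c)^{d(n,a)}$. In particular,
\[
\Z_2\oplus\Syl_2K(Q_n)\ \cong\ \bigoplus_{a}G(a,n/2)^{d(n,a)}.
\]
\end{theorem}

The remaining integer shifts of $A_n$ have odd determinant. Together with Bai's theorem, Theorem~\ref{main} determines $K(Q_n)$ completely. The recursion is simple enough to yield identities between different hypercubes. The following one was conjectured in~\cite{GMMY}.

\begin{theorem}\label{power}
For $k\geq1$ we have $\Syl_2K(Q_{2^k})\cong\bigl(\Syl_2K(Q_{2^k-1})\bigr)^2\oplus\Z/2^{2^k+k-1}$.
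\end{theorem}

Section~\ref{tilt} recalls the facts on tilting modules that allow us to replace $Q_n$ by tensor products of two Weyl modules. Section~\ref{binom} reduces each such product to a binomial matrix, and Section~\ref{digit} gives the step that removes a binary digit. Theorem~\ref{main} is proved in Section~\ref{proof}. Section~\ref{last} contains the proof of Theorem~\ref{power} and an example.

\section{Tilting lattices}\label{tilt}

A \emph{lattice} is a module for the group scheme $\mathrm{SL}_2$ over $\Z_2$ that is free of finite rank. Let $e$ and $h$ be the usual raising and Cartan elements of the Lie algebra. For $2c\in\Z$, every lattice $Y$ carries the operator
\[
L_c=e+h+2c,
\]
and we write $\coker(L_c,Y)$ for its cokernel. The Weyl lattice $\Delta(m)$ has a basis $u_0,\dots,u_m$ with $eu_i=(i+1)u_{i+1}$ and $hu_i=(2i-m)u_i$, where $u_{m+1}=0$. Its character is $[m+1]$, where $[x]=(\zeta^x-\zeta^{-x})/(\zeta-\zeta^{-1})$.

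Let $p_0,p_1$ be the two vertices of $Q_1$. In the basis $u_0=p_0$, $u_1=p_0-p_1$, the operator $-A_1$ is $e+h$ on $\Delta(1)$. Taking tensor powers gives
\begin{equation}\label{cube}
\coker(2c-A_n)\cong\coker\bigl(L_c,\Delta(1)^{\otimes n}\bigr)\qquad\text{over }\Z_2.
\end{equation}
A change of basis of this kind is also used in~\cite{CSX,GMMY}.

A lattice is \emph{tilting} if its reduction modulo $2$ is a tilting module, that is, has both a Weyl filtration and a good filtration. For example, $\Delta(1)$ is tilting. We need two standard facts. Part~(b) combines the tensor product theorems of Donkin and Steinberg with the isomorphism $T(2)\cong T(1)\otimes T(1)$ in characteristic~$2$.

\begin{proposition}\label{std}\textup{\cite{Donkin}, \cite[Chapter~II.E]{Jantzen}}
\begin{itemize}
\item[(a)] Direct sums and tensor products of tilting lattices are tilting. Two tilting lattices with the same character are isomorphic.
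\item[(b)] Let $q=2^r$ and $0\leq a<q$. In characteristic $2$, the tensor product of the Steinberg module $\Delta(q-1)/2$ with the simple module of highest weight $a$ is the indecomposable tilting module $T(q+a-1)$. Its character is $\tau_{q+a}:=\sum_{x\in\Sigma(q+a)}[x]$.
\end{itemize}
\end{proposition}

The equations~\eqref{mult} say that $\ch\Delta(1)^{\otimes n}=\sum_ad(n,a)\tau_a$. Thus $d(n,a)$ is the multiplicity of $T(a-1)$ in the reduction of $\Delta(1)^{\otimes n}$.

For $q=2^r$ and $0\leq s<q$, put $Y_{q+s}=\Delta(q-1)\otimes\Delta(s)$. By Proposition~\ref{std}(b), a composition series of $\Delta(s)/2$ gives a filtration of $Y_{q+s}/2$ by tilting modules. Hence $Y_{q+s}$ is tilting. To describe its character, define sets $C(s)$ by $C(-1)=\emptyset$, $C(0)=\{0\}$ and
\begin{equation}\label{C}
C(q'+s')=\bigl(q'+C(s')\bigr)\sqcup C(q'-s'-2)\qquad\text{for }q'=2^{r'},\ 0\leq s'<q'.
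\end{equation}
For $s\geq0$, the elements of $C(s)$ have the parity of $s$, and the largest is~$s$.

\begin{lemma}\label{part}
Let $q=2^r$ and $0\leq s<q$. The sets $\Sigma(q+a)$ with $a\in C(s)$ partition $\{q-s,q-s+2,\dots,q+s\}$. Consequently $\ch Y_{q+s}=\sum_{a\in C(s)}\tau_{q+a}$.
\end{lemma}

\begin{proof}
Put $R(s)=\{-s,-s+2,\dots,s\}$ and $R(-1)=\emptyset$. Then $R(q'+s')$ is the disjoint union of $q'+R(s')$, $-q'+R(s')$ and $R(q'-s'-2)$. Since $\Sigma(q+a)-q$ is the set of all signed sums of the powers of $2$ in the binary expansion of $a$, the first claim follows from~\eqref{C} by induction on~$s$. The second follows from $[q][s+1]=\sum_{t\in R(s)}[q+t]$.
\end{proof}

\section{Reduction to a binomial matrix}\label{binom}

\begin{proposition}\label{red}
Let $q=2^r$ and $0\leq s<q$. Let $J\geq1$ be an integer, and put $c=J+(q+s-1)/2$ and $F(i)=v((J+i-1)!)$. Then
\[
\coker(L_c,Y_{q+s})\cong\coker X\ \oplus\ \bigoplus_{i=1}^{q-1}(\Z_2/i)^{s+1},
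\]
where $X$ is the matrix indexed by $[0,s]$ with entries
\begin{equation}\label{X}
X_{ij}=2^{\,r+1+F(i+q)-F(j)}B_{ij},\qquad B_{ij}=2^{\sigma(i)-\sigma(j)}\binom q{j-i}.
\end{equation}
\end{proposition}

\begin{proof}
Define $T$ on $\Delta(s)$ by $Tu_i=2(J+i)u_i+(i+1)u_{i+1}$. Then
\[
L_c(u_k\otimes y)=u_k\otimes(T+2k)y+(k+1)u_{k+1}\otimes y.
\]
So $L_c$ is block bidiagonal, with diagonal blocks $T,T+2,\dots,T+2q-2$ and scalar subdiagonal blocks $1,2,\dots,q-1$.

Put $\Pi(k,l)=\prod_{m=0}^{l-1}(T+2k+2m)$. For a polynomial $\phi$ and $j\geq i$, the coefficient of $u_j$ in $\phi(T)u_i$ is $j!/i!$ times the divided difference of $\phi$ at $2(J+i),\dots,2(J+j)$. Hence, for $0\leq d=j-i\leq l$, the coefficient of $u_j$ in $\Pi(k,l)u_i$ is
\begin{equation}\label{entry}
2^{l-d}\,\frac{j!}{i!}\binom ld\prod_{m=j}^{i+l-1}(J+k+m),
\end{equation}
and the other coefficients vanish. The product in~\eqref{entry} has $l-d$ consecutive factors, and $d!$ divides $j!/i!$. So $l!$ divides $\Pi(k,l)$.

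Suppose that, in a block bidiagonal matrix, a subdiagonal scalar $b$ divides the two adjacent diagonal blocks $D$ and $D'$. Using $b$ as a pivot splits off a summand $(\Z_2/b)^{s+1}$ of the cokernel and replaces $D,D'$ by the single block $-DD'/b$. The other blocks do not change.

We claim that, for $l=1,2,4,\dots,q$, such steps lead to the matrix with subdiagonal scalars $l,2l,\dots,q-l$ and diagonal blocks
\[
\pm\frac{\Pi(k,l)}{(k+1)(k+2)\cdots(k+l-1)}\qquad(k=0,l,\dots,q-l).
\]
This is clear for $l=1$. The denominators have the same valuation as $(l-1)!$, so these blocks are divisible by $l$ over $\Z_2$. If $l<q$ we may therefore pivot on all the odd multiples of $l$, which gives the claim for~$2l$.

When $l=q$, each of $1,\dots,q-1$ has served as a pivot once, and the block $\pm\Pi(0,q)/(q-1)!$ remains. By~\eqref{entry}, its transpose has entries
\[
\pm\frac{2^q}{(q-1)!}\cdot\frac{2^i(J+i+q-1)!}{i!}\cdot\binom q{j-i}\cdot\frac{j!}{2^j(J+j-1)!}.
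\]
As $v(2^q/(q-1)!)=r+1$ and $v(2^i/i!)=\sigma(i)$, scaling rows and columns by units gives~$X$.
\end{proof}

\section{Removing the leading binary digit}\label{digit}

Let $P$ be a square matrix over $\Q_2$. Invertible row and column operations over $\Z_2$ bring it to the form $\operatorname{diag}(2^{-\pi_1},2^{-\pi_2},\dots)$, where $\pi_i=-\infty$ is allowed. We call the $\pi_i$ the \emph{orders} of $P$. We write $\ord(P)$ for this multiset and $\ord^+(P)$ for its positive members. The latter describe the finite module $(P\Z_2^m+\Z_2^m)/\Z_2^m$, where $m$ is the size of $P$. So $\ord^+(P)$ does not change when an integral matrix is added to~$P$. If $P$ is invertible, then $\ord(P^{-1})=-\ord(P)$.

We shall use nothing about the matrix $B$ in~\eqref{X} except the valuations of its entries.

\begin{notation}\label{class}
Let $0\leq s<2^r$. Then $\HH(r,s)$ denotes the set of matrices $H$ over $\Q_2$, indexed by $[0,s]$, whose diagonal entries are units of $\Z_2$ and which satisfy
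\[
v(H_{ij})\geq\sigma(i)-\sigma(j)+r-v(j-i)\quad\text{for }i\neq j,\qquad\text{with equality for }i<j.
\]
For integer-valued functions $f,g$ on $[0,s]$, let $H[f,g]$ be the matrix $\bigl(2^{f(i)-g(j)}H_{ij}\bigr)$.
\end{notation}

By Kummer's theorem, $v\binom{2^r}d=r-v(d)$ for $0<d<2^r$. Hence $B\in\HH(r,s)$. It is convenient to put $\delta_r(i,j)=r-v(j-i)$ for distinct $i,j\in[0,2^r-1]$, and $\delta_r(i,i)=0$. This is an ultrametric. Since $i$ and $j$ share their lowest $v(j-i)$ digits,
\begin{equation}\label{sig}
|\sigma(i)-\sigma(j)|\leq\delta_r(i,j).
\end{equation}

\begin{lemma}\label{inv}
If $H\in\HH(r,s)$, then $H\in\mathrm{GL}_{s+1}(\Z_2)$ and $H^{-1}\in\HH(r,s)$.
\end{lemma}

\begin{proof}
Write $H[-\sigma,-\sigma]=U+N$, where $U$ is the diagonal part. Then $v(N_{ij})\geq\delta_r(i,j)\geq1$ for $i\neq j$, so the series
\[
(U+N)^{-1}=U^{-1}-U^{-1}NU^{-1}+\cdots
\]
converges. In an ultrametric space, a path of two or more steps of positive length is longer than the distance between its ends. So the $(i,j)$ entry of each omitted term has valuation greater than $\delta_r(i,j)$. Thus $H^{-1}\in\HH(r,s)$. Both $H$ and $H^{-1}$ are integral by~\eqref{sig}.
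\end{proof}

The next lemma is our substitute for Renaud's reduction. It parallels~\eqref{C}.

\begin{lemma}\label{step}
Let $H\in\HH(r,s)$, where $s=q'+s'$ with $q'=2^{r'}$ and $0\leq s'<q'$. Put $s''=q'-s'-2$ and $z=r-r'-1$. Let $f\geq g$ be nondecreasing integer-valued functions on $[0,s]$. Then there are $H'\in\HH(r',s')$ and $H''\in\HH(r,s'')$ such that
\[
\ord^+\bigl(H[f,g]\bigr)=\ord^+\bigl(H'[f',g']\bigr)\sqcup\ord^+\bigl(H''[f'',g'']\bigr),
\]
where
\begin{align*}
f'(i)&=f(i)+z,& g'(j)&=g(j+q'),\\
f''(i)&=-g(q'-1-i),& g''(j)&=-f(q'-1-j).
\end{align*}
The last term is absent when $s''=-1$.
\end{lemma}

\begin{proof}
If $i\geq j$, then $f(i)\geq g(j)$. So adding an integral lower triangular matrix to $H$ does not change $\ord^+(H[f,g])$. Neither does multiplying $H$ on either side by an integral lower unitriangular matrix $E$, because $E[f,f]$ and $E[g,g]$ are again integral and unitriangular.

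Let $N$ be $H$ with its diagonal replaced by zeros. Divide the indices into the three blocks $[0,s']$, $[s'+1,q'-1]$ and $[q',s]$, numbered $1,2,3$. All indices are less than $2^{r'+1}$, so~\eqref{sig} shows that $2^z$ divides $N$; note that $z\geq0$.

For $i,j\in[0,s']$ put $H'_{ij}=2^{-z}H_{i,j+q'}$. We have $\sigma(j+q')=\sigma(j)+1$, while $v(j+q'-i)$ equals $r'$ if $i=j$ and equals $v(j-i)$ otherwise. Hence $H'\in\HH(r',s')$. By Lemma~\ref{inv}, the corner block $N_{13}=2^zH'$ can be used as a pivot over $\Z_2$. We clear the rest of its block row and block column. This multiplies $N$ on both sides by integral lower unitriangular matrices and gives the integral matrix
\[
\begin{pmatrix}0&0&2^zH'\\ *&N_{22}-N_{23}N_{13}^{-1}N_{12}&0\\ *&*&0\end{pmatrix}.
\]
By the first paragraph, we may delete the starred blocks and restore the diagonal of the middle block. That block becomes $\widetilde H=H_{22}-N_{23}N_{13}^{-1}N_{12}$.

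Let $i,j$ be indices in the middle block. The $(i,j)$ entry of $N_{23}N_{13}^{-1}N_{12}$ is a sum of terms $2^{-z}H_{i,k+q'}(H'^{-1})_{kl}H_{lj}$ with $k,l\in[0,s']$. By Lemma~\ref{inv}, such a term has valuation at least
\[
\sigma(i)-\sigma(j)+z+1+\delta_{r'}(i,k)+\delta_{r'}(k,l)+\delta_{r'}(l,j).
\]
As $i\neq k$ and $l\neq j$, this exceeds $\sigma(i)-\sigma(j)+z+1+\delta_{r'}(i,j)$. The latter number is positive if $i=j$, and equals $\sigma(i)-\sigma(j)+r-v(j-i)$ if $i\neq j$. So the entries of $\widetilde H$ still satisfy the conditions of Notation~\ref{class}.

Finally, put $H''_{ij}=\widetilde H_{q'-1-j,\,q'-1-i}$ for $i,j\in[0,s'']$. Since $\sigma(q'-1-i)=r'-\sigma(i)$, we have $H''\in\HH(r,s'')$. The weighted corner block is $H'[f',g']$. The weighted middle block becomes $H''[f'',g'']$ on transposing it and reversing the indices.
\end{proof}

We also need a way to recognise the orders of a matrix from the largest of them.

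\begin{lemma}\label{count}
Let $P$ be obtained from an invertible matrix $P^-$ by halving $k$ rows, or $k$ columns. Let $\Lambda$ be obtained from $\ord(P^-)$ by adding $1$ to $k$ members, each of which then exceeds the integer~$\theta$. If $\Lambda$ and $\ord(P)$ have the same members exceeding $\theta$, counted with multiplicity, then $\Lambda=\ord(P)$.
\end{lemma}

\begin{proof}
For $\lambda\in\Z$, let $n_\lambda$ count the members of a multiset that are at least~$\lambda$. Multiplication by an integral matrix does not increase the $i$th largest order, for any $i$. So the differences $n_\lambda(\ord P)-n_\lambda(\ord P^-)$ are nonnegative. Comparing determinants shows that their sum is~$k$. By hypothesis, those with $\lambda>\theta$ already sum to $k$, so the others vanish. Hence $n_\lambda(\ord P)=n_\lambda(\Lambda)$ for every~$\lambda$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

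We reach the valuation $v$ through its truncations $v_M=\min(v,M)$, where $0\leq M\leq\infty$. Let $\nu^M$, $\beta^M_a$ and $w^M_a$ be defined as in Notation~\ref{notn}, with $v_M$ in place of~$v$. For $0<t<q$ we shall often use the decomposition into consecutive intervals
\begin{equation}\label{split}
I(q+t,c)=I(t,c-\tfrac q2)\sqcup I(q-t,c)\sqcup I(t,c+\tfrac q2).
\end{equation}

\begin{lemma}\label{beta}
Let $a=q+s$ with $q=2^r$ and $0\leq s<q$, and let $x\in\Sigma(a)$.
\begin{itemize}
\item[(a)] $1\leq\beta^M_a(x,c)\leq2r+1$.
\item[(b)] $\beta_a^M(x,c)$ is unchanged when $M$ is replaced by $\min(M,r)$, when $c$ is replaced by $c+q$, and when $c$ is replaced by $-c$.
\item[(c)] If $s>0$, $t\in\Sigma(s)$ and $c^*$ is either of $c\pm\frac q2$, then
\[
\beta_a^M(q+t,c)+\nu^M(t,c^*)=1+\max\{w^M_s(t,c^*),r\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $a$, the case $s=0$ being clear. If $s>0$, then $1\leq\beta^M_s\leq2r-1$. So $2\leq\beta^M_a(q+t,c)\leq2r$, and (a) follows.

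The first entry of the maximum in~\eqref{rec} is at least $2$. So the second entry matters only through $\min\{\nu^M(t,c-\frac q2),r\}$. This number is unchanged by the first two substitutions in~(b), and by induction so is $\beta^M_s(t,c-\frac q2)$. In particular, $c-\frac q2$ may be replaced by $c+\frac q2$ in~\eqref{rec}, which gives~(c). Since $\nu^M(t,-c^*)=\nu^M(t,c^*)$, it also gives the invariance under $c\mapsto-c$.
\end{proof}

For finite $M$ and $J\in\Z$, call $F\colon\Z\to\Z$ an \emph{$(M,J)$-function} if $F(i+1)-F(i)=v_M(J+i)$ for all~$i$. Such a function is nondecreasing.

\begin{proposition}\label{key}
Let $q=2^r$, $0\leq s<q$ and $H\in\HH(r,s)$. Let $F$ be an $(M,J)$-function, and put $c=J+(q+s-1)/2$. Then the orders of
\[
P=\bigl(2^{F(i)-F(j+q)-r-1}H_{ij}\bigr)
\]
are the numbers $w^M_{q+a}(x,c)$ with $a\in C(s)$ and $x\in\Sigma(q+a)$.
\end{proposition}

\begin{proof}
We call these numbers the \emph{predicted values}. By Lemma~\ref{part}, there is exactly one for each $x\in\{q-s,q-s+2,\dots,q+s\}$. The result is clear for $s=0$, and so for $r=0$. We use induction on $r$, assuming the result for smaller $r$ and all finite~$M$. We first establish the following claim.

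\smallskip
\noindent\textbf{Claim.} \emph{Let $0\leq s<q$ and $H\in\HH(r,s)$. Let $F_0$ be an $(M,J_0)$-function, and put $c_0=J_0+(s-1)/2$. Let $f\geq g$ be nondecreasing integer-valued functions on $[0,s]$ such that, for some constant $\kappa$,
\[
f(i)=F_0(i)+\kappa\ \text{ for }i<s/2,\qquad g(j)=F_0(j)\ \text{ for }j>s/2.
\]
Then $\ord^+(H[f,g])$ consists of the positive numbers among $w_a^M(t,c_0)-r-\kappa$, where $0<a\in C(s)$ and $t\in\Sigma(a)$.}
\smallskip

We prove this by induction on $s$. If $s=0$, then $H[f,g]$ is integral and both multisets are empty. Otherwise apply Lemma~\ref{step}. As $s'<s/2<q'$, we have
\[
H'[f',g']=2^{r+\kappa}\bigl(2^{F_0(i)-F_0(j+q')-r'-1}H'_{ij}\bigr).
\]
Since $r'<r$, the orders of this matrix are the listed numbers with $a\in q'+C(s')$.

If $s''\geq0$, put $F''(i)=-F_0(q'-1-i)-\kappa$. This is an $(M,J'')$-function, where $J''=2-q'-J_0$, and $J''+(s''-1)/2=-c_0$. Moreover $f''\geq g''$ are nondecreasing, $f''(i)=F''(i)+\kappa$ for $i<s''/2$, and $g''(j)=F''(j)$ for $j>s''/2$. Also $w_a^M(t,-c_0)=w_a^M(t,c_0)$ by Lemma~\ref{beta}(b). So by induction $H''[f'',g'']$ supplies the positive listed numbers with $a\in C(s'')$. The Claim now follows from~\eqref{C}.

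\smallskip
We prove the proposition for the given $r$ by induction on $M$. Let $\Phi$ be the sum of $v_{\min(M,r)}$ over any $q$ consecutive integers.

\smallskip
\textbf{Case 1.} $M\leq r$. Here $F(j+q)=F(j)+\Phi$, so $P=2^{-\Phi-r-1}H[F,F]$. Put $c_0=c-\frac q2$. The Claim, with $\kappa=0$, applies to $H[F,F]$. By Lemma~\ref{inv} it also applies to the inverse $H^{-1}[F,F]$. This gives the positive and the negative orders of $H[F,F]$, and the remaining orders are zero. So the orders of $P$ are
\begin{equation}\label{pairs}
\Phi+r+1\pm\max\{w_a^M(t,c_0)-r,\,0\}\qquad(0<a\in C(s),\ t\in\Sigma(a)),
\end{equation}
together with $\Phi+r+1$ if $0\in C(s)$. By~\eqref{split}, $\nu^M(q\pm t,c)=\Phi\pm\nu^M(t,c_0)$. Lemma~\ref{beta}(c) now shows that~\eqref{pairs} equals $w^M_{q+a}(q\pm t,c)$. If $0\in C(s)$, then $w_q^M(q,c)=\Phi+r+1$. This settles Case~1.

\smallskip
From now on $M>r$. By Lemma~\ref{beta}(b), the values $\beta^M_{q+a}$ no longer depend on~$M$. Let $P^-$ be the matrix formed with $M-1$ in place of $M$. Its orders are as predicted, by induction. Note that $F(j+q)-F(i)$ is the sum of $v_M$ over $[J+i,J+j+q-1]$.

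The interval $I(q+s,c)=[J,J+q+s-1]$ has fewer than $2q$ elements. If it contains no multiple of $2^M$, then $P=P^-$ and the predicted values are unchanged. So suppose that it contains such a multiple~$\omega$. All its other elements then have valuation at most~$r$. On passing from $M-1$ to $M$, the predicted value at $x$ rises by $1$ if $\omega\in I(x,c)$, and is otherwise unchanged. If $\omega\in I(q-s,c)$, then all the predicted values rise and $P=\frac12P^-$, as required.

By~\eqref{split}, we may therefore assume that $\omega\in I(s,c^*)$, where $c^*$ is one of $c\pm\frac q2$. Put
\[
S=\{i\in[0,s]:J+i\leq\omega\leq J+i+q-1\},\qquad k=|S|,\qquad\kappa=M-r.
\]
If $c^*=c-\frac q2$, then $S$ is an initial segment of $[0,s]$, and $P$ arises from $P^-$ by halving the rows in~$S$. If $c^*=c+\frac q2$, then $S$ is a final segment, and the columns in $S$ are halved. In both cases, $\omega\in I(x,c)$ holds for precisely the $k$ largest values of~$x$.

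Put $F_1(i)=F(i)$ and $F_2(i)=F(i+q)-\Phi$. These are an $(M,J)$-function and an $(M,J+q)$-function. The difference $F_2-F_1$ is $\kappa$ on $S$ and $0$ on the rest of $[0,s]$. Moreover
\[
P=2^{-\Phi-M-1}H[F_1+\kappa,F_2],\qquad P^{-1}=2^{\Phi+r+1}H^{-1}[F_2,F_1].
\]

\smallskip
\textbf{Case 2.} $k\leq(s+1)/2$. The Claim applies to $H[F_1+\kappa,F_2]$ with $c_0=c^*$. Indeed, if $S$ is an initial segment, then it contains no $j>s/2$, and we take $F_0=F_1$. If $S$ is a final segment, then it contains no $i<s/2$, and we take $F_0=F_2$. Put $\theta=\Phi+M+1$. It follows that the orders of $P$ exceeding $\theta$ are those of the numbers
\[
\Phi+1+w_a^M(t,c^*)\qquad(0<a\in C(s),\ t\in\Sigma(a))
\]
that exceed~$\theta$.

Now consider the predicted values. For $x\leq q$ we have $\omega\notin I(x,c)$, so the predicted value is at most $\Phi+r+1<\theta$ by Case~1. For $x=q+t>q$, the complement of $I(t,c^*)$ in $I(x,c)$ consists of $q$ consecutive integers and avoids $\omega$. So $\nu^M(x,c)=\Phi+\nu^M(t,c^*)$, and Lemma~\ref{beta}(c) gives
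\[
w_{q+a}^M(q+t,c)=\Phi+1+\max\{w^M_a(t,c^*),r\}.
\]
Thus the predicted values exceeding $\theta$ are the orders exceeding $\theta$. For each of the $k$ predicted values that have risen, we have $\omega\in I(t,c^*)$. Then $w_a^M(t,c^*)\geq M+1$ by Lemma~\ref{beta}(a), so the value exceeds~$\theta$. Lemma~\ref{count} completes this case.

\smallskip
\textbf{Case 3.} $k>(s+1)/2$. Now the Claim applies to $H^{-1}[F_2,F_1]$ with $c_0=c^*$. If $S$ is an initial segment, then it contains every $i<s/2$, and we take $F_0=F_1$. If $S$ is a final segment, then it contains every $j>s/2$, and we take $F_0=F_2-\kappa$. Put $\eta=\Phi+r+1$. The orders of $P$ less than $\eta$ are therefore those of the numbers $\eta+M-w_a^M(t,c^*)$ that are less than~$\eta$.

For $x\geq q$ we have $\omega\in I(x,c)$, so the predicted value is at least $\eta+\kappa$ by Case~1. For $x=q-t<q$, the union of $I(t,c^*)$ and $I(x,c)$ consists of $q$ consecutive integers and contains $\omega$. So $\nu^M(x,c)=\Phi+\kappa-\nu^M(t,c^*)$, and Lemma~\ref{beta}(c) gives
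\[
w_{q+a}^M(q-t,c)=\eta+M-\max\{w^M_a(t,c^*),r\}.
\]
Thus the predicted values less than $\eta$ are the orders less than $\eta$. For each of the $s+1-k$ predicted values that have not risen, we have $\omega\in I(t,c^*)$. Then $w_a^M(t,c^*)\geq M+1$, so the value is less than~$\eta$.

The matrix $(2P)^{-1}$ arises from $(P^-)^{-1}$ by halving $s+1-k$ columns or rows, and its orders are $1-\pi$ for $\pi\in\ord(P)$. Lemma~\ref{count}, applied to these two matrices with $\theta=1-\eta$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
Suppose first that $c\geq\frac n2+1$. Let $b=q+s$, where $q=2^r$ and $0\leq s<q$, and suppose that $b\leq n+1$ and $b\equiv n+1\pmod2$. Then $J=c-(b-1)/2$ is a positive integer, so Proposition~\ref{red} applies. The inverse of the matrix $X$ in~\eqref{X} has entries
\[
2^{F(i)-F(j+q)-r-1}(B^{-1})_{ij},
\]
and $B^{-1}\in\HH(r,s)$ by Lemma~\ref{inv}. Choose $M\geq r$ so large that $v_M=v$ on $I(b,c)$. By Proposition~\ref{key} and Lemma~\ref{beta}(b), the elementary divisors of $X$ are the numbers $2^{w_{q+a}(x,c)}$ with $a\in C(s)$ and $x\in\Sigma(q+a)$. There are $s+1$ pairs $(a,x)$, so
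\begin{equation}\label{Yb}
\coker(L_c,Y_{b})\cong\bigoplus_{a\in C(s)}G(q+a,c).
\end{equation}

By Lemma~\ref{part}, the characters $\ch Y_b$ are related to the $\tau_b$ by a unitriangular matrix. Hence there are integers $m_b$ such that
\[
\sum_bm_b\ch Y_b=\ch\Delta(1)^{\otimes n}=\sum_ad(n,a)\tau_a.
\]
Proposition~\ref{std}(a) gives an isomorphism of lattices
\[
\Delta(1)^{\otimes n}\oplus\bigoplus_{m_b<0}Y_b^{\oplus(-m_b)}\ \cong\ \bigoplus_{m_b>0}Y_b^{\oplus m_b},
\]
and this isomorphism commutes with $L_c$.

Consider the group of formal differences of finitely generated $\Z_2$-modules under direct sum. Let $\Gamma$ be the additive map from characters to this group that sends $\tau_a$ to $G(a,c)$. By Lemma~\ref{part} and~\eqref{Yb}, it sends $\ch Y_b$ to $\coker(L_c,Y_b)$. So the class of $\coker(L_c,\Delta(1)^{\otimes n})$ is
\[
\sum_bm_b\,\Gamma(\ch Y_b)=\sum_ad(n,a)\,G(a,c).
\]
Finitely generated $\Z_2$-modules satisfy cancellation, so~\eqref{cube} gives the result.

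Now let $c\in\frac n2+\Z$ be arbitrary. For all large $\mu$, the theorem holds for $c+2^\mu$. Replacing $c$ by $c+2^\mu$ does not change the matrix $2c-A_n$ modulo $2^\mu$. It does not change $\min\{\nu(x,c),\mu\}$ either, nor $\beta_a(x,c)$, by Lemma~\ref{beta}(b). So the two modules in the theorem have isomorphic quotients modulo $2^\mu$ for all large~$\mu$. Being finitely generated, they are isomorphic. Taking $c=n/2$ gives the statement about $K(Q_n)$.
\end{proof}

\section{Results for $n$ a power of two}\label{last}

For even $a$ we have $\Sigma(a+1)=\{x\pm1:x\in\Sigma(a)\}$. The next lemma compares the corresponding exponents.

\begin{lemma}\label{double}
Let $a$ be even, let $b=v(a)$, and let $c$ be an integer divisible by $2^b$. Then $G(a+1,c)\cong G(a,c-\frac12)^2$.
\end{lemma}

\begin{proof}
Each $x\in\Sigma(a)$ has valuation $b$, so $v(c\pm x/2)=b-1$. Hence
\begin{equation}\label{nushift}
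\nu(x\pm1,c)=\nu(x,c-\tfrac12)\pm(b-1).
\end{equation}
We show by induction on $a$ that
\begin{equation}\label{betashift}
\beta_{a+1}(x\pm1,c)=\beta_a(x,c-\tfrac12)\mp(b-1).
\end{equation}
If $a=2^b$, then $\beta_a(a,c-\frac12)=b+1$, while~\eqref{rec} gives $\beta_{a+1}(a+1,c)=2$ and $\beta_{a+1}(a-1,c)=2b$.

Otherwise $a=q+s$ with $q=2^r$ and $0<s<q$. Then $v(s)=b$, and $2^b$ divides $c-\frac q2$. Apply~\eqref{nushift} and~\eqref{betashift} to $s$. They show that both entries of the maximum defining $\beta_{a+1}(q+t\pm1,c)$ differ by $\mp(b-1)$ from those defining $\beta_a(q+t,c-\frac12)$. This proves~\eqref{betashift} for $x>q$, and the second line of~\eqref{rec} gives it for $x<q$.

Thus $w_{a+1}(x\pm1,c)=w_a(x,c-\frac12)$. As $a$ and $a+1$ have the same leading binary digit, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{power}}]
Let $n=2^k$ and $c=n/2$. For even $a$ we have $[2]\tau_a=\tau_{a+1}$. So $d(n,a+1)=d(n-1,a)$ and $d(n,1)=0$. By Lemma~\ref{double}, $G(a+1,c)\cong G(a,c-\frac12)^2$ for all even $a<n$.

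It remains to compare $G(n+1,c)$ with $G(n,c-\frac12)$, each of which occurs once in Theorem~\ref{main}. Put $E=\bigoplus_{i=1}^{n-1}\Z_2/i$. Both $I(n,c-\frac12)$ and $I(n+1,c)$ contain~$0$, so $G(n,c-\frac12)\cong\Z_2\oplus E$ and $w_{n+1}(n+1,c)=\infty$. By~\eqref{rec}, $\beta_{n+1}(n+1,c)=2$ and $\beta_{n+1}(n-1,c)=2k$. Also $\nu(n-1,c)=v((n-1)!)=2^k-1-k$. Hence
\[
G(n+1,c)\cong\Z_2\oplus E^2\oplus\Z/2^{2^k+k-1}.
\]
The result follows on taking torsion submodules in Theorem~\ref{main}.
\end{proof}

We close with an example in which $n$ is not a power of two. Take $n=10$ and $c=5$. For $x=11,9,7,5,3,1$ we have $\nu(x,5)=\infty,7,7,3,3,0$. Equations~\eqref{rec} and~\eqref{mult} give the following table.
\[
\begin{array}{c|c|l|l|l}
a&d(10,a)&\Sigma(a)&\beta_a(x,5)&w_a(x,5)\\ \hline
11&1&11,9,7,5&3,4,4,5&\infty,11,11,8\\
9&8&9,7&4,4&11,11\\
7&26&7,5,3,1&3,3,3,3&10,6,6,3\\
5&48&5,3&3,3&6,6\\
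3&16&3,1&2,2&5,2
\end{array}
\]
Including the summands $\Z_2/i$, we obtain
\begin{align*}
\Syl_2K(Q_{10})\cong{}&(\Z/2)^{240}\oplus(\Z/4)^{36}\oplus(\Z/8)^{26}\oplus(\Z/32)^{16}\oplus(\Z/64)^{148}\\
&\oplus\Z/256\oplus(\Z/1024)^{26}\oplus(\Z/2048)^{18}.
\end{align*}
This group has $511$ cyclic factors and order $2^{1824}$, in agreement with Bai's count and with the number of spanning trees of~$Q_{10}$.

\end{document}
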